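\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Weyl Linear Forms for Quadratic Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quadratic congruences, binary quadratic forms, Poincar\'e series, Weil's bound.}

\begin{abstract}
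Ngo bounded the Weyl linear form of a quadratic polynomial of positive discriminant by means of a spectral estimate for sums of Kloosterman sums. We give a short proof of his theorem which uses no spectral theory. The linear form is approximated by an inner product of two functions on $\Gamma_0(q)\backslash\SL_2(\bR)$; the norm of one is estimated by counting, and the norm of the other by Weil's bound. The proof applies to discriminants of both signs and raises the exponent of the saving from $\frac1{13}$ to $\frac18$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $f(X)=\alpha X^2+\beta X+\gamma\in\bZ[X]$ whose discriminant $\Delta=\beta^2-4\alpha\gamma$ is not a square, and write $e(t)=e^{2\pi it}$. For integers $h\neq0$ and $N\geq1$ and a real number $x\geq1$, the quadratic harmonic and the Weyl linear form of $f$ are
$$
\rho_h(n)=\sum_{\substack{\nu \bmod n\\ n\mid f(\nu)}}e\Big(\frac{h\nu}{n}\Big),
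\qquad
\cW_h(x,N)=\sum_{\substack{x<n<2x\\ N\mid n}}\rho_h(n).
$$
The trivial estimate is $\cW_h(x,N)\ll x^{1+\epsilon}/N$. For $N=1$ and fixed $h$, Hooley \cite{Hooley} obtained the bound $x^{\frac34+\epsilon}$, which Bykovskii \cite{By} and Hejhal \cite{Hejhal} sharpened to $x^{\frac23+\epsilon}$.

To reach prime moduli by a sieve, one needs cancellation for $N$ almost as large as $\sqrt x$. Duke, Friedlander and Iwaniec \cite{DFI1} achieved this for $\Delta<0$, saving a factor $(\gcd(h,N)N^2/x)^{\frac1{20}}$ over the trivial estimate. T\'oth \cite{Toth} covered the same range for $\Delta>0$ with a weaker saving. Ngo \cite[Theorem 1.1]{Ngo} then proved that, for $\Delta>0$,
\begin{equation}\label{eq:Ngo}
\cW_h(x,N)\ll_{f,\epsilon}\Big(x^{\frac{12}{13}}N^{-\frac{11}{13}}|h|^{\frac1{13}}+|h|\Big)x^\epsilon .
\end{equation}
His proof rests on a variant of Pitt's estimate \cite{Pitt} for sums of Kloosterman sums, and through it on the Kuznetsov formula, the spectral large sieve and an analysis of exceptional eigenvalues.

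In this paper we derive \eqref{eq:Ngo}, in a stronger form, directly from Weil's bound for a single Kloosterman sum.

\begin{theorem}\label{thm:main}
Let $f\in\bZ[X]$ be a quadratic polynomial of non-square discriminant, positive or negative. For all integers $h\ne0$, $N\geq1$ and all $x\geq1$ one has
\begin{equation}\label{eq:main}
\cW_h(x,N)\ll_{f,\epsilon}\Big(x^{\frac78}N^{-\frac34}\gcd(h,N)^{\frac18}+\frac{|h|}{N}\Big)x^\epsilon .
\end{equation}
In particular, \eqref{eq:Ngo} holds.
\end{theorem}

\begin{remark}\label{rem:deduction}
{\rm Put $R=\gcd(h,N)N^2/x$. The first term in \eqref{eq:main} is $(x/N)R^{\frac18}$. By the trivial estimate we may replace $R^{\frac18}$ with
$$\min(1,R^{\frac18})\leq R^{\frac1{13}}\leq(|h|N^2/x)^{\frac1{13}},$$
and this gives \eqref{eq:Ngo} with its full uniformity in $h$ and $N$. We have not tried to optimize the exponent; for $N=1$ and fixed $h$ the classical bounds above are stronger.}
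\end{remark}

The proof is one application of the Cauchy--Schwarz inequality. We approximate $\cW_h(x,N)$ by a multiple of $\int PK$, where $P$ is a Poincar\'e series with a sharp cutoff and $K(g)$ counts the integral quadratic forms which $g^{-1}$ carries close to $f$. The function $K$ has small norm because its support is thin. The norm of $P$ unfolds to a sum of the classical Kloosterman sums $S(h,h;c)$ with $N\mid c$, which we bound term by term. Besides spectral theory, this removes from the argument of \cite{Ngo} the Pell equation, T\'oth's partition of unity, the classification of cusps with their Kloosterman sums, Poisson summation, and all estimates for derivatives of weights.

Several ideas come from earlier work. The passage from roots to quadratic forms goes back to Gauss, and we normalize it as in \cite{Ngo}. Our closest model is \cite{DFI1}, where Cauchy--Schwarz is applied to the spectral expansion of a Poincar\'e series and the sums $S(h,h;c)$ enter through the Kuznetsov formula. Musicantov and Zehavi \cite{MZ} carried that method from the upper half-plane to $\SL_2(\bR)$. Grimmelt and Merikoski \cite{GM1,GM2} treat $\Delta<0$ by a Cauchy--Schwarz inequality whose two factors are bounded by counting; their saving comes from a spectral expansion and the spectral gap. For $\Delta>0$ the support of $K$ is a tube around the closed geodesics used by Hejhal \cite{Hejhal} and by Marklof and Welsh \cite{MW}. Thickening an orbit in this way is familiar from \cite{DRS,EM}, and Krishnan \cite{Krishnan} has applied it to quadratic roots at a fixed level. The unfolding of an inner product of Poincar\'e series is classical, being the elementary half of the proof of the Kuznetsov formula \cite{DI}. A different spectral approach to $\Delta>0$, through forms of half-integral weight, is given in \cite{DFI2}.

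Section \ref{section:preliminary} records Weil's bound and the unfolding identity. In Section \ref{section:analysis} we pass to quadratic forms (Section \ref{subsection:forms}), express the linear form through $\int PK$ (Section \ref{subsection:linear}), estimate the norm of $K$ (Section \ref{subsection:K}), and estimate the norm of $P$ and conclude (Section \ref{subsection:P}). Two standard lemmas are proved in Section \ref{subsection:auxiliary}. Unless indicated otherwise, implied constants depend only on $f$ and $\epsilon$.

\section{Preliminaries}\label{section:preliminary}

\subsection{Kloosterman sums}

For $c\geq1$ let $S(h,h;c)=\sum_{ad\equiv1\,(\mathrm{mod}\,c)}e(h(a+d)/c)$, where $a$ and $d$ run modulo $c$. The only deep result we use is Weil's bound \cite[Corollary 11.12]{IK}:
$$
|S(h,h;c)|\leq\tau(c)\gcd(h,c)^{\frac12}c^{\frac12},
$$
where $\tau$ is the divisor function. If $c=q\ell$, then $\gcd(h,c)\leq k\gcd(h,q)$ with $k=\gcd(h,\ell)$. Writing $\ell=km$, we obtain, for $h\neq0$ and $C\geq1$,
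\begin{equation}\label{eq:Weil}
\begin{split}
\sum_{\substack{1\leq c\leq C\\ q\mid c}}\frac{|S(h,h;c)|}{c}
&\ll C^\epsilon\,\frac{\gcd(h,q)^{\frac12}}{q^{\frac12}}\sum_{k\mid h}\ \sum_{m\leq C/q}m^{-\frac12}\\
&\ll\tau(|h|)\gcd(h,q)^{\frac12}\,\frac{C^{\frac12+\epsilon}}{q}.
\end{split}
\end{equation}

\subsection{Poincar\'e series for Hecke congruence subgroups}

Let $G=\SL_2(\bR)$. An element $g\in G$ whose bottom row $(y,z)$ has $z\neq0$ factors uniquely as
$$
g=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1/z&0\\y&z\end{pmatrix},
$$
and $t=g(0)$ is the image of $0$ under the M\"obius transformation $g$. The letters $t,y,z$ will always denote these coordinates of $g$. A right translation acts on $(y,z)$ linearly with determinant $1$ and shifts $t$ by a function of $(y,z)$. Hence $\mathrm{d}g=\mathrm{d}t\dd y\dd z$ is right invariant. Since $G$ is unimodular, it is also left invariant.

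Let $\Gamma=\Gamma_0(q)$ be the group of matrices in $\SL_2(\bZ)$ with lower left entry divisible by $q$, and let $\Gamma_\infty=\left(\begin{smallmatrix}1&\bZ\\0&1\end{smallmatrix}\right)$. The cosets in $\Gamma_\infty\backslash\Gamma$ are indexed by their bottom rows, which are the coprime pairs $(c,d)$ with $q\mid c$. Up to a null set, $0\leq t<1$ is a fundamental domain for $\Gamma_\infty\backslash G$.

A bounded measurable function $F$ of compact support on $\Gamma_\infty\backslash G$ has the Poincar\'e series
\begin{equation}\label{eq:Poincare}
P(g)=\sum_{\xi\in\Gamma_\infty\backslash\Gamma}F(\xi g),
\end{equation}
which is a locally finite sum. For every locally bounded measurable function $K$ on $\Gamma\backslash G$ we have the unfolding identity
\begin{equation}\label{eq:unfold}
\int_{\Gamma\backslash G}P(g)K(g)\dd g=\int_{\Gamma_\infty\backslash G}F(g)K(g)\dd g .
\end{equation}
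We write $\|\cdot\|$ for the norm of $L^2(\Gamma\backslash G,\mathrm{d}g)$.

\section{Analysis of Weyl linear forms}\label{section:analysis}

Replacing $f$ by $-f$ if necessary, we assume $\alpha>0$. From now on $q=\alpha N$ and $\Gamma=\Gamma_0(q)$.

\subsection{Binary quadratic forms}\label{subsection:forms}

Let $V$ be the set of real forms $[u,r,v]=uX^2+rXY+vY^2$ of discriminant $\Delta$, and let $V_\bZ$ consist of those with integer coefficients. Since $\Delta$ is not a square, $uv\neq0$ on $V_\bZ$. The group $G$ acts on $V$ from the left by $(g\cdot Q)(X,Y)=Q((X,Y)g)$. Explicitly, for $Q=[u,r,v]$,
\begin{equation}\label{eq:action}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\cdot Q=\big[\,Q(a,b),\ r+2(uac+rbc+vbd),\ Q(c,d)\,\big].
\end{equation}
In particular,
\begin{equation}\label{eq:last}
Q(0,1)=(g^{-1}\cdot Q)(y,z)\qquad(g\in G,\ Q\in V).
\end{equation}

Our base point is $Q_0=[\gamma,\beta,\alpha]$, so that $Q_0(1,X)=f(X)$. By \eqref{eq:action}, the group $\Gamma$ preserves the set
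$$
\cQ=\{[u,r,v]\in V_\bZ:\ q\mid v,\ r\equiv\beta\ (\mathrm{mod}\ 2\alpha)\}.
$$
If $v=\alpha n$ and $r=2\alpha\nu+\beta$, the equation $r^2-4uv=\Delta$ reads $un=f(\nu)$. Thus the forms in $\cQ$ with $v>0$ are exactly the forms
\begin{equation}\label{eq:roots}
\Big[\frac{f(\nu)}n,\ 2\alpha\nu+\beta,\ \alpha n\Big]=\sigma_{n,\nu}\cdot Q_0,
\qquad
\sigma_{n,\nu}=\frac1{\sqrt n}\begin{pmatrix}1&\nu\\0&n\end{pmatrix},
\end{equation}
where $n\geq1$ and $\nu$ are integers with $N\mid n$ and $n\mid f(\nu)$. The group $\Gamma_\infty$ acts freely on $\cQ$, and on the forms \eqref{eq:roots} it shifts $\nu$ by the multiples of $n$.

For $0<\delta\leq1$, let $U_\delta$ be the set of forms in $V$ whose coefficients differ from those of $Q_0$ by less than $\delta$. We need two standard facts, whose proofs are in Section \ref{subsection:auxiliary}.

\begin{lemma}\label{lem:zeros}
A form $Q\in V_\bZ$ has $O(m^\epsilon)$ zeros in $\bP^1(\bZ/m\bZ)$. In particular $\rho_h(n)\ll n^\epsilon$.
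\end{lemma}

\begin{lemma}\label{lem:volume}
Let $Q\in V$ and let $B\subset G$ be bounded and open. The set $\{g\in B:g^{-1}\cdot Q\in U_\delta\}$ has volume $\ll_{Q,B}\delta^2$. If $Q=Q_0$ and $B$ contains the identity, then it has volume $\gg_B\delta^2$.
\end{lemma}

\subsection{Weyl linear forms}\label{subsection:linear}

Put $\kappa=\frac12(|\beta|+|\gamma|+3)^{-1}$, and let $0<\delta\leq\kappa$ be a parameter. If $Q\in U_\delta$ and $|y|<\kappa z$, then $|Q(y,z)-\alpha z^2|\leq\frac12z^2$. Hence
\begin{equation}\label{eq:sector}
\tfrac12\alpha z^2\leq Q(y,z)\leq\tfrac32\alpha z^2\qquad(Q\in U_\delta,\ |y|<\kappa z).
\end{equation}

\begin{definition}
Let
$$D=\{(y,z)\in\bR^2:\ |y|<\kappa z,\ \alpha x<Q_0(y,z)<2\alpha x\}.$$
Define
$$
F(g)=e(ht)\one_D(y,z),\qquad K(g)=\#\{Q\in\cQ:\ g^{-1}\cdot Q\in U_\delta\},
$$
with $F(g)=0$ when $z=0$, and let $P$ be the Poincar\'e series \eqref{eq:Poincare} of $F$.
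\end{definition}

By \eqref{eq:sector} we have $z\asymp\sqrt x$ on $D$. So $D$ has area $O(x)$, and $F$ has compact support on $\Gamma_\infty\backslash G$. The function $K$ is locally bounded, and it is left $\Gamma$-invariant because $\Gamma$ preserves $\cQ$.

\begin{proposition}\label{prop:linear}
We have
$$
\cW_h(x,N)\ll\frac{1}{\delta^{2}}\,\Big|\int_{\Gamma\backslash G}P(g)K(g)\dd g\Big|+\Big(\frac{\delta x+|h|}{N}+1\Big)x^\epsilon .
$$
\end{proposition}

\begin{proof}
Applying \eqref{eq:unfold} and then unfolding the sum which defines $K$, we get
$$
\int_{\Gamma\backslash G}P(g)K(g)\dd g=\sum_{Q\in\Gamma_\infty\backslash\cQ}\int_GF(g)\one_{U_\delta}(g^{-1}\cdot Q)\dd g .
$$
By \eqref{eq:last} and \eqref{eq:sector}, only forms with $Q(0,1)>0$ contribute. These are the forms $Q=\sigma_{n,\nu}\cdot Q_0$ of \eqref{eq:roots}, with $\nu$ taken modulo $n$. In the corresponding integral we replace $g$ by $\sigma_{n,\nu}g$, whose coordinates are $((\nu+t)/n,\sqrt n\,y,\sqrt n\,z)$. Every integral is then taken over the same set
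$$
\Omega=\{g\in G:\ |y|<\kappa z,\ g^{-1}\cdot Q_0\in U_\delta\}.
$$
Writing $\lambda=Q_0(y,z)/\alpha$ and summing over $\nu$, we arrive at the identity
\begin{equation}\label{eq:identity}
\int_{\Gamma\backslash G}P(g)K(g)\dd g=\int_\Omega\ \sum_{\substack{x<\lambda n<2x\\ N\mid n}}\rho_h(n)\,e\Big(\frac{ht}{n}\Big)\dd g .
\end{equation}

Let $g\in\Omega$ and $Q'=g^{-1}\cdot Q_0\in U_\delta$. By \eqref{eq:last} we have $Q'(y,z)=\alpha$. Therefore \eqref{eq:sector} gives $z\asymp1$ and $\lambda\asymp1$, and
$$\lambda-1=\alpha^{-1}(Q_0-Q')(y,z)\ll\delta.$$
The top row of $g^{-1}$ is $(z,-tz)$, so $z^2f(-t)=Q'(1,0)\ll1$, whence $t\ll1$. In particular $\Omega$ has finite volume.

The sum in \eqref{eq:identity} thus has $O(x/N)$ terms, and in each of them $e(ht/n)=1+O(|h|/x)$. Its range differs from that of $\cW_h(x,N)$ by $O(\delta x/N+1)$ values of $n$, all of size $O(x)$. By Lemma \ref{lem:zeros} the sum equals
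$$
\cW_h(x,N)+O\Big(\Big(\frac{\delta x+|h|}{N}+1\Big)x^\epsilon\Big),
$$
uniformly on $\Omega$. Finally $\vol(\Omega)\gg\delta^2$, by Lemma \ref{lem:volume} applied to a fixed neighbourhood of the identity on which $|y|<\kappa z$. Dividing \eqref{eq:identity} by $\vol(\Omega)$ completes the proof.
\end{proof}

\subsection{Congruence groups and divisibility}\label{subsection:K}

The space $\Gamma\backslash G$ covers $\SL_2(\bZ)\backslash G$ with at least $q$ sheets. Over any given point, the condition $q\mid v$ confines $K$ to very few of them.

\begin{proposition}\label{prop:K}
We have $\|K\|\ll\delta N^\epsilon$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of $g\in G$ with $|\operatorname{Re}g(i)|\leq\frac12$ and $\operatorname{Im}g(i)\geq\frac12$. Then $G=\SL_2(\bZ)\cF$. Since $K\geq0$, it follows that
\begin{equation}\label{eq:fold}
\|K\|^2\leq\int_\cF M(g)^2\dd g,\qquad M(g)=\sum_{\eta\in\Gamma\backslash\SL_2(\bZ)}K(\eta g).
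\end{equation}
Here $M(g)$ is the number of pairs $(Q,\Gamma\eta)$ with $Q\in V_\bZ$, $g^{-1}\cdot Q\in U_\delta$ and $\eta\cdot Q\in\cQ$.

Consider such a pair, with $g\in\cF$. We argue as in the proof that the class number is finite. Since $Q(0,1)$ is a nonzero integer, \eqref{eq:last} gives
$$
1\leq|(g^{-1}\cdot Q)(y,z)|\ll y^2+z^2=\frac1{\operatorname{Im}g(i)} .
$$
So $g(i)$ lies in a fixed compact subset of the upper half-plane. Hence $g$ lies in a bounded open set $B\subset G$, and the integral form $Q\in g\cdot U_1$ lies in a finite set $\cR$, where $B$ and $\cR$ depend only on $f$.

Next, if $\eta$ has bottom row $(c,d)$, then $\eta\cdot Q\in\cQ$ forces $q\mid Q(c,d)$. The point $(c:d)\in\bP^1(\bZ/q\bZ)$ determines the coset $\Gamma\eta$, because if $\eta'$ has bottom row $(c',d')$, then the lower left entry of $\eta\eta'^{-1}$ is $cd'-dc'$. By Lemma \ref{lem:zeros}, each $Q\in\cR$ occurs in $O(q^\epsilon)$ pairs.

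Thus $M\ll q^\epsilon$ on $\cF$. By Lemma \ref{lem:volume}, applied to each $Q\in\cR$, the part of $\cF$ where $M\neq0$ has volume $O(\delta^2)$. The proposition now follows from \eqref{eq:fold}.
\end{proof}

\subsection{Mean square of the Poincar\'e series}\label{subsection:P}

All the cancellation comes from the next estimate.

\begin{proposition}\label{prop:P}
We have
$$\|P\|^2\ll x+\tau(|h|)\gcd(h,N)^{\frac12}\,\frac{x^{\frac32+\epsilon}}{N}.$$
\end{proposition}

\begin{proof}
By \eqref{eq:unfold},
$$
\|P\|^2=\int_{\Gamma_\infty\backslash G}P(g)\overline{F(g)}\dd g
=\sum_{\xi\in\Gamma_\infty\backslash\Gamma}\ \iint_D\int_0^1F(\xi g)\,e(-ht)\dd t\dd y\dd z .
$$
Write $\xi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The two cosets with $c=0$ contribute $O(x)$. For $c\neq0$ we change the variable $t$ to $s=ct+d$. The bottom row of $\xi g$ is $(sy+c/z,\,sz)$, and its first coordinate $\xi(t)$ satisfies
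$$
\xi(t)-t=\Big(\frac ac-\frac1{cs}\Big)-\frac{s-d}{c}=\frac{a+d}{c}-\frac{s+s^{-1}}{c}.
$$
As $t$ runs over $[0,1)$ and $d$ over a residue class modulo $c$, the variable $s$ covers $\bR$ exactly once. Summing over the reduced residue classes, we obtain
\begin{equation}\label{eq:Kloosterman}
\|P\|^2=O(x)+\sum_{\substack{c\neq0\\ q\mid c}}\frac{S(h,h;|c|)}{|c|}\,I(c),
\end{equation}
where
$$
I(c)=\iint_D\int_\bR\one_D\Big(sy+\frac cz,\,sz\Big)\,e\Big(-\frac{h(s+s^{-1})}{c}\Big)\dd s\dd y\dd z .
$$

We estimate $I(c)$ trivially. Where the integrand is nonzero, both $z$ and $sz$ are positive and of order $\sqrt x$, so $s\asymp1$. This gives $I(c)\ll x$. At such points both $|sy|$ and $|sy+c/z|$ are less than $\kappa sz$, so $|c|<2\kappa sz^2\ll x$. Hence the sum in \eqref{eq:Kloosterman} is restricted to $|c|\ll x$, and \eqref{eq:Weil} with $q=\alpha N$ gives the stated bound.
\end{proof}

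\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $R=\gcd(h,N)N^2/x$. Lemma \ref{lem:zeros} gives the trivial estimate $\cW_h(x,N)\ll x^{1+\epsilon}/N$, which implies \eqref{eq:main} if $R>1$ or $|h|>x$. Suppose then that $R\leq1$ and $|h|\leq x$. In this case $N\leq\sqrt x$ and $\tau(|h|)\ll x^\epsilon$, so Proposition \ref{prop:P} yields
$$\|P\|\ll\frac{x^{1+\epsilon}}{N}R^{\frac14}.$$
By Proposition \ref{prop:linear}, the Cauchy--Schwarz inequality and Proposition \ref{prop:K},
$$
\cW_h(x,N)\ll\bigg(\frac xN\Big(\frac{R^{\frac14}}{\delta}+\delta\Big)+\frac{|h|}{N}+1\bigg)x^\epsilon .
$$
Take $\delta=\kappa R^{\frac18}$. Since $(x/N)R^{\frac18}\geq(x/N)R\geq1$, the term $1$ may be dropped, and we obtain \eqref{eq:main}. The bound \eqref{eq:Ngo} follows by Remark \ref{rem:deduction}.
\end{proof}

\subsection{Proofs of auxiliary estimates}\label{subsection:auxiliary}

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
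We show that there are at most $4|\Delta|^{\frac12}$ zeros when $m=p^k$ is a prime power. By the Chinese remainder theorem there are then at most $\tau(m)^{O(1)}\ll m^\epsilon$ in general.

Every point of $\bP^1(\bZ/p^k\bZ)$ has the shape $(1:w)$ or $(w:1)$, and by symmetry it is enough to treat the first. Over $\overline{\bQ}_p$ write $Q(1,w)=v(w-w_1)(w-w_2)$, so that $v^2(w_1-w_2)^2=\Delta$. Suppose that $p^k\mid Q(1,w)$ and, say, $|w-w_1|_p\leq|w-w_2|_p$. Then $|w-w_2|_p\geq|w_1-w_2|_p$, and so
$$|w-w_1|_p\leq p^{-k}|\Delta|_p^{-\frac12}\leq p^{-k}|\Delta|^{\frac12}.$$
Thus $w$ lies in one of two discs, each of which meets at most $|\Delta|^{\frac12}$ residue classes modulo $p^k$. The bound for $\rho_h(n)$ follows on taking $Q=Q_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volume}]
Since $\Delta\neq0$, the set $V$ is a smooth surface, on which $U_\delta$ has area $\asymp\delta^2$. For any $[u,r,v]\in V$, the image of the differential of $g\mapsto g\cdot[u,r,v]$ at the identity contains $[r,2v,0]$, $[0,2u,r]$ and $[u,0,-v]$, by \eqref{eq:action}. The first two vectors are independent if $r\neq0$, and the last two if $r=0$. It follows by translation that $g\mapsto g^{-1}\cdot Q$ is a submersion $G\to V$ at every point.

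In suitable local coordinates this map is therefore a projection $\bR^3\to\bR^2$, and volume and area have smooth positive densities. Covering the closure of $B$ by finitely many coordinate boxes gives the upper bound. When $Q=Q_0$, a single box in $B$ around the identity gives the lower bound.
\end{proof}

\end{document}
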